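# A finite identity behind the fusion rules of the Bershadsky–Polyakov minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehily and Ridout computed the vacuum S-kernel of the Bershadsky–Polyakov minimal models and, assuming the standard Verlinde formula, their Grothendieck fusion rules. They did so by constructing and summing infinite resolutions. We obtain the same theorems from a four-term expression that satisfies two finite identities. In a Laurent series ring over the $W_3$ fusion ring, the vacuum is the reciprocal of a cubic $D$, and the Verlinde product is $a,a'\mapsto Daa'$. The proof also gives the S-kernel of every simple highest-weight module and its fusion with every standard module.

## 1. Introduction

Let $u,v\ge3$ be coprime, and let $\mathsf{BP}(u,v)$ be the simple Bershadsky–Polyakov algebra of level $-3+u/v$.

**Known results.** Its relaxed highest-weight modules were classified in [FKR] and constructed from $W_3$-modules in [AKR]. Building on these papers, Fehily and Ridout [FR] proved five Main Theorems, restated below as Theorem 1(A)–(E). The central one is the fusion rule (D), which rests on the vacuum S-kernel (C). Parts (D) and (E) assume the standard Verlinde formula of [CR, RW], both in [FR] and here. I know of no proof for general $(u,v)$ other than that of [FR]. For $(u,v)=(3,4)$ and $(4,3)$, the fusion rules are known unconditionally [CMY].

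Creutzig [C] proved a logarithmic Verlinde formula under tensor-categorical hypotheses. In his setting, standard modules multiply like free-field modules up to a fixed factor, whose quantum dimension is inverse to that of the vacuum. For affine $\mathfrak{sl}_2$, this factor resembles an exterior algebra [CL]. This picture motivates our argument, but we use none of its results or hypotheses.

**What is new.** The new step is Lemma 3. It yields an explicit map $\Phi$ from the Grothendieck group to a Laurent polynomial ring, which sends the vacuum to $1$ and each standard module to $D$ times a monomial. This replaces the following parts of [FR]:

- the division of spectral flow orbits into three types;
- the explicit infinite resolutions;
- their summation using simple-current phases, the Weyl character formula and partial fractions;
- the term-by-term evaluation of the Verlinde integral;
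- the factorisation of $W_3$ fusion coefficients and the choices of $\mathbb Z_3$-representatives used for (E).

Corollary 6 covers all simple highest-weight modules, whereas [FR] gives such formulas for general $(u,v)$ only for one of the three types. The preliminary parts (A) and (B) are routine. We prove them in §6 for completeness, largely as in [FR]. No result of [FR] is used.

## 2. Setting and statement

Put $t=u/v$, $\kappa=t/3-1/2$ and $\mathbf e(x)=e^{2\pi ix}$.

### Labels

A *label* is a pair $\lambda=(r,s)$ of integer triples with $r_0+r_1+r_2=u-3$ and $s_0+s_1+s_2=v-3$. Let $\Gamma$ be the set of labels with nonnegative entries. Let $\Sigma\supset\Gamma$ be the set in which $s_1=-1$ is also allowed. The rotation $\nabla(a_0,a_1,a_2)=(a_2,a_0,a_1)$ acts on both triples at once. Set
$$\epsilon_1=(-1,1,0),\qquad \epsilon_2=(0,-1,1),\qquad \epsilon_3=(1,0,-1),\qquad \lambda\pm\epsilon_i=(r,s\pm\epsilon_i).$$
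Then $\epsilon_1+\epsilon_2+\epsilon_3=0$ and $\nabla\epsilon_3=\epsilon_1$.

In [FKR], the label $\lambda$ is written as the affine weight
$$\Lambda=[\,r_0-t(s_0+1),\ r_1-t(s_1+1),\ r_2-ts_2\,].$$
Put $j(\lambda)=(\Lambda_1-\Lambda_2)/3$ and $j^{\rm tw}(\lambda)=j(\lambda)+\kappa$.

For a triple $a$, let $\bar a=a_1\omega_1+a_2\omega_2$ be the corresponding $\mathfrak{sl}_3$-weight. Define
$$x=\bar r+\rho-t(\bar s+\rho),\qquad x_i=(x,\bar\epsilon_i),$$
and write $x'$, $x_i'$ for the same quantities attached to $\lambda'$. Substitution gives
$$j^{\rm tw}(\lambda)=-x_2-\tfrac12,\qquad j^{\rm tw}(\nabla\lambda)=-x_1-\tfrac12,\qquad j^{\rm tw}(\nabla^2\lambda)=-x_3-\tfrac12. \tag{1}$$

### Bershadsky–Polyakov modules

The algebra has generators $J,G^\pm,L$ of weights $1,\frac32,2$. It has spectral flow functors $\sigma^a$, $a\in\frac12\mathbb Z$, and a conjugation $\gamma$ with $\gamma\sigma^a=\sigma^{-a}\gamma$. On $\sigma^aM$, the zero modes $J_0$ and $L_0$ act as
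$$J_0+2\kappa a\qquad\text{and}\qquad L_0+aJ_0+\kappa a^2 \tag{2}$$
act on $M$. We use the following facts from [FKR, Main Theorems 2–4 and §4].

**(F1)** Every highest-weight module, twisted or not, is simple. The untwisted ones are the pairwise nonisomorphic $H_\lambda=H_\Lambda$, $\lambda\in\Sigma$, of highest $J_0$-weight $j(\lambda)$. The twisted ones are the $H_\lambda^{\rm tw}=\sigma^{1/2}H_\lambda$. The top space of $H^{\rm tw}_\lambda$ is infinite-dimensional exactly when $\lambda\in\Gamma$.

**(F2)** We have $\gamma H_\Lambda\cong H_{[\Lambda_0,\Lambda_2,\Lambda_1]}$. If $s_1=-1$, then $\sigma H_\Lambda\cong H_{[\Lambda_2-t,\Lambda_0+t,\Lambda_1]}$.

**(F3)** For $j\in\mathbb R/\mathbb Z$ and $\lambda\in\Gamma/\nabla$, there is a twisted relaxed module $R^{\rm tw}_{j,\lambda}$ whose top space has $J_0$-spectrum $j+\mathbb Z$, with multiplicity one. It is simple unless $j\equiv j^{\rm tw}(\lambda)$ for some representative $\lambda$ of the orbit. In that case its composition factors are $H^{\rm tw}_\Lambda$ and $\gamma H^{\rm tw}_{[\Lambda_0,\Lambda_2-t,\Lambda_1+t]}$. The simple $R^{\rm tw}_{j,\lambda}$ are pairwise nonisomorphic.

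The *standard modules* are $R^\ell_{j,\lambda}=\sigma^{\ell+1/2}R^{\rm tw}_{j-\kappa,\lambda}$ with $\ell\in\mathbb Z$. The nonsimple ones are the spectral flows of $R_\lambda:=R^0_{j(\lambda)+2\kappa,\lambda}$, $\lambda\in\Gamma$. We write $V_r=H_{(r,(v-2,-1,0))}$. The vacuum module is $V=V_{(u-3,0,0)}$.

Let $K$ be the Grothendieck group spanned by the standard modules and the $\sigma^\ell H_\lambda$, $\ell\in\mathbb Z$. In our labels, (F2) and (F3) give
$$[R_\lambda]=\sigma[H_\lambda]+[H_{\lambda+\epsilon_2}]\qquad(\lambda\in\Gamma), \tag{3}$$
$$\sigma[H_\lambda]=[H_{\nabla(\lambda+\epsilon_1)}]\qquad(\lambda\in\Sigma\setminus\Gamma). \tag{4}$$
For (3), apply $\sigma^{1/2}$ to (F3) and use $\sigma^{1/2}\gamma\sigma^{1/2}=\gamma$.

### $W_3$-modules

The minimal model $W_3(u,v)$ is rational and $C_2$-cofinite, with simple modules $W_\lambda$, $\lambda\in\Gamma/\nabla$ [A]. Its vacuum label is $o=((u-3,0,0),(v-3,0,0))$. For $\xi\in W_3(u,v)$, the one-point functions $Z_\lambda(\tau;\xi)=\operatorname{tr}_{W_\lambda}\xi_0\,\mathbf e(\tau(L_0-c_W/24))$ satisfy
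$$Z_\lambda(-1/\tau;\tau^{-L_{[0]}}\xi)=\sum_{\lambda'}S^W_{\lambda\lambda'}Z_{\lambda'}(\tau;\xi).$$
For a primary vector of weight $\Delta$, $\tau^{-L_{[0]}}\xi$ is just $\xi/\tau^\Delta$. The matrix $S^W$ is unitary and, for a constant $C$,
$$S^W_{\lambda\lambda'}=C\,\mathcal A_{\bar r+\rho}(-x'/t)\,\mathcal A_{\bar s+\rho}(x'),\qquad \mathcal A_\mu(x)=\sum_{g\in S_3}\det(g)\,\mathbf e((g\mu,x)). \tag{5}$$
This is the formula of [FKW, AvE], with its two phase factors absorbed into the sums.

Let $F$ be the $W_3$ fusion ring, with basis $w_\lambda=[W_\lambda]$ and structure constants $N_{\lambda\mu}^\nu$. By the rational Verlinde formula [H], the maps $\chi_{\lambda'}(w_\lambda)=S^W_{\lambda\lambda'}/S^W_{o\lambda'}$ are ring homomorphisms, and together they separate the elements of $F$.

**We set $w_\lambda=0$ and $N_{\lambda\mu}^\nu=N_{\mu\lambda}^\nu=0$ for $\lambda\notin\Gamma$.** Thus $w_{\nabla\lambda}=w_\lambda$ for every label.

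### The standard module formalism

We keep the conventions of [FR]. Put $\tilde L_0=L_0-J_0/2$ and $\tilde c=c-6\kappa$, where $c$ is the central charge of $L$. Standard modules carry an action of $W_3(u,v)$ (see §6), and their one-point functions are
$$\operatorname{ch}[M](\theta,\zeta,\tau;\xi)=\mathbf e(\kappa\theta)\operatorname{tr}_M\xi_0\,\mathbf e\big(\zeta J_0+\tau(\tilde L_0-\tilde c/24)\big).$$
The S-transform is the substitution
$$\mathsf S:(\theta,\zeta,\tau;\xi)\mapsto\big(\theta-\zeta^2/\tau-\zeta/\tau+\zeta,\ \zeta/\tau,\ -1/\tau;\ \tau^{-L_{[0]}}\xi\big).$$
Delta functions obey the usual formal rules, including $\sum_n\mathbf e(nx)=\sum_n\delta(x-n)$ and $\delta(x/\tau)=|\tau|\delta(x)$. For $p=(\ell',j',\lambda')$, we abbreviate
$$R_p=R^{\ell'}_{j',\lambda'},\qquad \phi=j'-\kappa,\qquad \int dp=\sum_{\ell'\in\mathbb Z}\int_{\mathbb R/\mathbb Z}dj'\sum_{\lambda'\in\Gamma/\nabla}.$$

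A nonstandard module is expanded as a series of standard classes with spectral flow tending to $+\infty$. Proposition 5 shows that this expansion exists and is unique. The one-point function and S-kernel of the module are then defined term by term. The series for the kernel is given its Abel sum, which is the value [FR] assigns to its geometric series.

**Hypothesis (V)** (the standard Verlinde formula; Conjecture 1 of [FR]). Fusion is exact and induces a product $\boxtimes$ on $K$. For standard modules $R,R',R''$, the coefficient density of $[R'']$ in $[R]\boxtimes[R']$ is
$$\int\frac{S_R^p\,S_{R'}^p\,\overline{S_{R''}^p}}{S_V^p}\,dp. \tag{6}$$
As in [FR], other products are computed term by term from standard expansions.

**Theorem 1** (Main Theorems 1–5 of [FR]).

**(A)** *The standard one-point functions are*
$$\operatorname{ch}[R^\ell_{j,\lambda}]=\mathbf e\big(\kappa(\theta-\ell(\ell+1)\tau)\big)\frac{Z_\lambda(\tau;\xi)}{\eta(\tau)^2}\sum_{n\in\mathbb Z}\mathbf e\big(n(j+2\kappa\ell)\big)\,\delta(\zeta+\ell\tau-n).$$
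*They are linearly independent for a suitable $\xi$.*

**(B)** *For $M=R^\ell_{j,\lambda}$, we have $\mathsf S\operatorname{ch}[M]=\frac{|\tau|}{-i\tau}\int S_M^p\operatorname{ch}[R_p]\,dp$, where*
$$S_M^p=S^W_{\lambda\lambda'}\,\mathbf e\big(-2\kappa\ell\ell'-\ell(j'-\kappa)-(j-\kappa)\ell'\big).$$

**(C)** *The same transformation law holds for $M=V$, with*
$$S_V^p=S^W_{o\lambda'}\,\frac{\mathbf e(\kappa\ell'+\phi/2)}{2\cos 3\pi\phi-\sum_{i\in\mathbb Z_3}2\cos\pi\big(\phi+2j^{\rm tw}(\nabla^i\lambda')\big)}.$$

**(D)** *Under (V), with $\nu$ running over $\Gamma/\nabla$,*
$$\begin{aligned}[R^\ell_{j,\lambda}]\boxtimes[R^{\ell'}_{j',\lambda'}]={}&\sum_\nu N_{\lambda\lambda'}^\nu\Big([R^{\ell+\ell'+2}_{j+j'-4\kappa,\nu}]+[R^{\ell+\ell'-1}_{j+j'+2\kappa,\nu}]\Big)\\&+\sum_\nu\sum_{i=1}^3\Big(N_{\lambda,\lambda'+\epsilon_i}^\nu[R^{\ell+\ell'+1}_{j+j'-2\kappa,\nu}]+N_{\lambda,\lambda'-\epsilon_i}^\nu[R^{\ell+\ell'}_{j+j',\nu}]\Big).\end{aligned}$$

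**(E)** *Under (V), the $V_r$ span a subring of the fusion ring isomorphic to the fusion ring of $L_{u-3}(\mathfrak{sl}_3)$.*

The fusion rules extend to half-integer flows as in [FR], by $\sigma^aM\boxtimes\sigma^bN=\sigma^{a+b}(M\boxtimes N)$. The proof of (A) applies to half-integer $\ell$ unchanged.

## 3. The Pieri rule

We need one classical consequence of (5). Versions of it appear in [FKW] and in the appendix of [FR]. Let $E_\pm=\sum_iw_{o\pm\epsilon_i}\in F$.

**Lemma 2.** *For $\lambda,\lambda'\in\Gamma$,*
$$\chi_{\lambda'}(E_\pm)=\sum_i\mathbf e(\pm x_i'),\qquad E_\pm w_\lambda=\sum_iw_{\lambda\pm\epsilon_i}.$$
*The second formula also holds if all shifts, including those defining $E_\pm$, act on $r$ instead of $s$.*

*Proof.* The Weyl group permutes the $\bar\epsilon_i$, so
$$\Big(\sum_i\mathbf e(\pm x_i')\Big)\mathcal A_\mu(x')=\sum_i\mathcal A_{\mu\pm\bar\epsilon_i}(x').$$
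If a triple $s$ has an entry $-1$, then some reflection fixes $\bar s+\rho$ modulo $v$ times a root. Since $vx'$ is an integral weight, this forces $\mathcal A_{\bar s+\rho}(x')=0$. Hence (5) gives
$$\Big(\sum_i\mathbf e(\pm x_i')\Big)\chi_{\lambda'}(w_\lambda)=\sum_i\chi_{\lambda'}(w_{\lambda\pm\epsilon_i}).$$
The case $\lambda=o$ is the first formula. The second follows because the $\chi_{\lambda'}$ separate elements. For shifts of $r$, replace $(x',v)$ by $(-x'/t,u)$. ∎

## 4. The key identity

Let $A_0=F[\mathbb R/\mathbb Z]$ be the group ring, with group elements written $z^j$. Let $A=A_0[\sigma^{\pm1}]$ and $\hat A=A_0((\sigma))$. The monomials
$$m^\ell_{j,\lambda}=\sigma^{\ell+2}z^{j-4\kappa}w_\lambda$$
form a $\mathbb Z$-basis of $A$. Define a $\mathbb Z[\sigma^{\pm1}]$-linear map $\mathsf R:A\to K$ by $\mathsf R(m^\ell_{j,\lambda})=[R^\ell_{j,\lambda}]$. Put
$$y=\sigma^{-1}z^{2\kappa},\qquad D=1+E_+y+E_-y^2+y^3,$$
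and, for $\lambda\in\Sigma$,
$$\boxed{\,Q_\lambda=z^{j(\lambda)}\big(y^{-1}w_\lambda+w_{\lambda+\epsilon_1}+w_{\lambda+\epsilon_3}+y\,w_{\lambda-\epsilon_2}\big).\,}$$

To see where this comes from, let $T_i$ shift labels by $\epsilon_i$. By Lemma 2, $D$ acts as $(1+yT_1)(1+yT_2)(1+yT_3)$. Relation (3) has the shape of the middle factor, and $Q_\lambda$ is built from the other two.

**Lemma 3.** *The $Q_\lambda$ satisfy the following identities.*

1. *For $\lambda\in\Gamma$: $\ \sigma Q_\lambda+Q_{\lambda+\epsilon_2}=D\,m^0_{j(\lambda)+2\kappa,\lambda}$.*
2. *For $\lambda\in\Sigma\setminus\Gamma$: $\ \sigma Q_\lambda=Q_{\nabla(\lambda+\epsilon_1)}$.*
3. *For $\lambda=(r,(v-2,-1,0))$: $\ Q_\lambda=z^{(r_1-r_2)/3}\,w_{(r,(v-3,0,0))}$.*

*Proof.* 1. We have $j(\lambda+\epsilon_2)\equiv j(\lambda)+2\kappa \pmod 1$ and $z^{2\kappa}=\sigma y$. So the left side is $\sigma y^{-1}z^{j(\lambda)}$ times
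$$\big(w_\lambda+yw_{\lambda+\epsilon_1}+yw_{\lambda+\epsilon_3}+y^2w_{\lambda-\epsilon_2}\big)+\big(yw_{\lambda+\epsilon_2}+y^2w_{\lambda-\epsilon_3}+y^2w_{\lambda-\epsilon_1}+y^3w_\lambda\big).$$
By Lemma 2, this sum is $Dw_\lambda$. Finally, $\sigma y^{-1}z^{j(\lambda)}w_\lambda=m^0_{j(\lambda)+2\kappa,\lambda}$.

2. Put $\nu=\lambda+\epsilon_1$ and $\mu=\nabla\nu$. Since $s_1=-1$, both $w_\lambda$ and $w_{\lambda+\epsilon_3}$ vanish, so
$$Q_\lambda=z^{j(\lambda)}(w_\nu+y\,w_{\nu+\epsilon_3}). \tag{7}$$
The last $s$-entry of $\mu$ is $0$, so $w_{\mu+\epsilon_3}$ and $w_{\mu-\epsilon_2}$ vanish. Also $\mu+\epsilon_1=\nabla(\nu+\epsilon_3)$. Therefore
$$Q_\mu=z^{j(\mu)}y^{-1}(w_\nu+y\,w_{\nu+\epsilon_3}).$$
By (2) and (4), $j(\mu)\equiv j(\lambda)+2\kappa\pmod 1$. Hence $Q_\mu=\sigma Q_\lambda$.

3. In (7) we now have $\nu=(r,(v-3,0,0))$, $w_{\nu+\epsilon_3}=0$ and $j(\lambda)=(r_1-r_2)/3$. ∎

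**Proposition 4.** *There is a $\mathbb Z[\sigma^{\pm1}]$-linear map $\Phi:K\to A$ with*
$$\Phi[H_\lambda]=Q_\lambda\quad(\lambda\in\Sigma),\qquad \Phi(\mathsf R(a))=Da\quad(a\in A).$$
*In particular, $\Phi[V]=1$.*

*Proof.* We first show that the $[H_\lambda]$ with $\lambda\in\Gamma$, together with the simple $[R^0_{j,\lambda}]$, form a $\mathbb Z[\sigma^{\pm1}]$-basis of $K$.

Relation (4) replaces $(s_0,-1,s_2)$ by $(s_2,s_0-1,0)$, so at most two applications take any label of $\Sigma$ into $\Gamma$. With (3), this shows that these classes span.

For independence, shift them to $H^{\rm tw}_\lambda$ and $R^{\rm tw}_{j,\lambda}$. These are pairwise nonisomorphic simple modules with $L_0$ bounded below, and $J_0$ is unbounded below on their top spaces. By (2), any positive flow of one of them has $L_0$ unbounded below, so it is not isomorphic to any of them. This proves independence.

Define $\Phi$ on this basis by the stated formulas. Lemma 3(2) and (4) extend the first formula to all of $\Sigma$. Lemma 3(1) and (3) then extend the second to the nonsimple standard modules. Lemma 3(3) gives $\Phi[V]=1$. ∎

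Let $K_+$ be the span of the $[\sigma^\ell H_\lambda]$ and $[R^\ell_{j,\lambda}]$ with $\ell\ge0$. For $b\in\hat A$, let $b_{\le n}$ be its truncation at $\sigma$-degree $n$. Call $b$ a *standard expansion* of $M\in K$ if, for every $N$,
$$M-\mathsf R(b_{\le n})\in\sigma^NK_+\quad\text{for all large }n.$$
The Euler–Poincaré series used in [FR] are standard expansions in this sense.

**Proposition 5.** *Every $M\in K$ has exactly one standard expansion, namely $\Phi(M)/D$. In particular, the expansion of the vacuum is $1/D$, and $\Phi$ is injective.*

*Proof.* Let $\lambda\in\Sigma$. If $s_2\ge1$, then $\mu=\lambda-\epsilon_2$ lies in $\Gamma$, and (3) gives $[H_\lambda]=[R_\mu]-\sigma[H_\mu]$. If $s_2=0$, then $\mu=\nabla^{-1}\lambda-\epsilon_1$ lies in $\Sigma\setminus\Gamma$, and (4) gives $[H_\lambda]=\sigma[H_\mu]$. Iterating shows that an expansion exists.

Now let $b$ be any expansion of $M$. Since $\Phi(K_+)\subset\sigma^{-1}A_0[\sigma]$, applying $\Phi$ to the remainders gives $\Phi(M)=Db$ in $\hat A$. The term of $D$ of lowest $\sigma$-degree is the unit $y^3$, so $D$ is invertible in $\hat A$.

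If $\Phi(M)=0$, then $b=0$, so $M\in\bigcap_N\sigma^NK_+$. This intersection is zero, by the basis found in Proposition 4. ∎

## 5. Proof of (C), (D) and (E)

For $p=(\ell',j',\lambda')$, extend $\chi_{\lambda'}$ to a ring homomorphism $\chi_p:A\to\mathbb C$ by
$$\chi_p(\sigma)=\mathbf e(-2\kappa\ell'-\phi),\qquad \chi_p(z^j)=\mathbf e(-j\ell').$$
The kernel in (B) can then be written
$$S^p_{\mathsf R(a)}=c_p\,\chi_p(a),\qquad c_p=S^W_{o\lambda'}\,\mathbf e(\kappa\ell'+2\phi). \tag{8}$$
We have $\chi_p(y)=\mathbf e(\phi)$ and $x_1'+x_2'+x_3'=0$. So Lemma 2 gives
$$\chi_p(D)=\prod_i\big(1+\mathbf e(\phi+x_i')\big)=\mathbf e(3\phi/2)\Big(2\cos3\pi\phi+\sum_i2\cos\pi(\phi-2x_i')\Big). \tag{9}$$

**Proof of (C).** Proposition 5 and (8) give, for every $M\in K$,
$$S_M^p=c_p\,\chi_p(\Phi(M))/\chi_p(D). \tag{10}$$
To justify the summation, multiply $\chi_p(\sigma)$ by $\varrho$. The image of $D$ becomes $\prod_i(1+\varrho^{-1}\mathbf e(\phi+x_i'))$, whose zeros lie on $|\varrho|=1$. So the series converges for $0<\varrho<1$, and it tends to (10) as $\varrho\to1$ whenever $\chi_p(D)\neq0$.

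In particular, $S_V^p=c_p/\chi_p(D)$. By (9) and (1), this is (C). ∎

**Proof of (D).** The kernel in (B) is unitary:
$$\int S^p_{R^\ell_{j,\lambda}}\,\overline{S^p_{R^{\ell''}_{j'',\lambda''}}}\;dp=\delta_{\lambda\lambda''}\,\delta_{\ell\ell''}\,\delta_{\mathbb R/\mathbb Z}(j-j'').$$
Indeed, the sum over $\lambda'$, the integral over $j'$ and the sum over $\ell'$ produce the three factors in turn. For monomials $a,a'$, equation (8) and $S_V^p=c_p/\chi_p(D)$ give
$$\frac{S^p_{\mathsf R(a)}\,S^p_{\mathsf R(a')}}{S^p_V}=c_p\,\chi_p(Daa')=S^p_{\mathsf R(Daa')}.$$
By unitarity, (6) therefore says exactly that
$$\mathsf R(a)\boxtimes\mathsf R(a')=\mathsf R(Daa'). \tag{11}$$
For $a=m^\ell_{j,\lambda}$ and $a'=m^{\ell'}_{j',\lambda'}$, we have
$$aa'=\sum_\nu N_{\lambda\lambda'}^\nu\, m^{\ell+\ell'+2}_{j+j'-4\kappa,\nu}.$$
Multiplication by $y$ lowers the flow index by $1$ and raises the charge by $2\kappa$. Multiplication by $E_\pm$ replaces $w_{\lambda'}$ by $\sum_iw_{\lambda'\pm\epsilon_i}$. So the four terms of $D$ give the four terms of (D). ∎

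By (11), if $M$ and $N$ have expansions $b$ and $b'$, then $M\boxtimes N$ has expansion $Dbb'$. By Proposition 5, this means that
$$\Phi(M\boxtimes N)=\Phi(M)\,\Phi(N). \tag{12}$$

**Proof of (E).** For $u=3$ the only $V_r$ is the vacuum, so let $u>3$. Let $V_+=V_{(u-4,1,0)}$ and $V_-=V_{(u-4,0,1)}$. Adding $\pm\epsilon_i$ to $r$ changes $r_1-r_2$ by $\pm1$ modulo $3$. So (12), Lemma 3(3), the $r$-version of Lemma 2 and the injectivity of $\Phi$ give
$$[V_\pm]\boxtimes[V_r]=\sum_i[V_{r\pm\epsilon_i}],$$
where triples with a negative entry are omitted.

This is the rule for multiplying by the two fundamental modules in the fusion ring of $L_{u-3}(\mathfrak{sl}_3)$, and these modules generate that ring [G]. Hence the linearly independent classes $[V_r]$ have the same structure constants.

It remains to see that the fusion products are semisimple. As in [FR], we compare conformal weights. By the highest-weight formula of [FKR], the highest-weight vector of $V_r$ has $\tilde L_0$-eigenvalue
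$$\frac{(\bar r,\bar r+2\rho)}{2t}-(\bar r,\omega_1).$$
For $i\ne k$, the values at $r+\epsilon_i$ and $r+\epsilon_k$ differ by $\frac vu(\bar r+\rho,\bar\epsilon_i-\bar\epsilon_k)$ modulo $\mathbb Z$. The inner product is a nonzero integer of absolute value less than $u$, so the difference is not an integer.

Since $\tilde L_0$ grades the algebra by integers, the fusion product of $V_+$ and $V_r$ is therefore a direct sum of simple modules. So all fusion powers of $V_+$ are semisimple. Every $V_r$ is a summand of such a power, because $r$ can be reached from $(u-3,0,0)$ by steps $\epsilon_1$ followed by steps $\epsilon_2$. The fusion product of $V_r$ and $V_{r'}$ is then also a summand of such a power, so it is semisimple. ∎

Equations (10) and (12) also give the following result at once.

**Corollary 6.** *For every $\lambda\in\Sigma$, we have $S^p_{\sigma^\ell H_\lambda}=\chi_p(\sigma^\ell Q_\lambda)\,S_V^p$. Under (V), with $h=j+j(\lambda)$,*
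$$[H_\lambda]\boxtimes[R^\ell_{j,\mu}]=\sum_\nu\Big(N_{\lambda\mu}^\nu[R^{\ell+1}_{h-2\kappa,\nu}]+\big(N_{\lambda+\epsilon_1,\mu}^\nu+N_{\lambda+\epsilon_3,\mu}^\nu\big)[R^\ell_{h,\nu}]+N_{\lambda-\epsilon_2,\mu}^\nu[R^{\ell-1}_{h+2\kappa,\nu}]\Big).$$

For example, if $(u,v)=(3,4)$, then $F=\mathbb Z$ and $y=\sigma^{-1}z^{1/2}$. The labels with $s=(0,0,1)$ and $s=(1,-1,1)$ have $Q=y^{-1}+1+y$ and $Q=z^{1/4}(1+y)$. These reproduce the "type-1" and "type-2" rules that [FR] computes separately for this model.

## 6. Proof of (A) and (B)

This section does not depend on §§3–5.

**The realisation.** We use the embedding $\mathsf{BP}(u,v)\hookrightarrow W_3(u,v)\otimes\Pi$ of [AKR, §§3, 5, 6], where $\Pi$ is a half-lattice vertex algebra. After half a unit of spectral flow and conjugation, that paper provides twisted modules $M_{j,\lambda}=W_\lambda\otimes\Pi_j$ with the following properties.

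- The trace of $\xi_0\,\mathbf e(\zeta J_0+\tau(L_0-c/24))$ is $Z_\lambda(\tau;\xi)\,\eta(\tau)^{-2}\sum_{n\in j+\mathbb Z}\mathbf e(n\zeta)$.
- The top space generates the module and meets every nonzero submodule.
- The top space has $J_0$-spectrum $j+\mathbb Z$, with multiplicity one. On it, $G_0^-$ is bijective and $G_0^-G_0^+=-\prod_i(J_0+\frac12+x_i)$.

The last formula is the cubic of [AKR], factorised using the highest weight $(\Delta,w)$ of $W_\lambda$. In their normalisation, $t\Delta=\frac12(x,x)-(t-1)^2$ and $w=x_1x_2x_3$, the sign of $w$ being a labelling convention.

We check that $M_{j,\lambda}$ realises $R^{\rm tw}_{j,\lambda}$. For fixed $\lambda$, the top spaces of the $R^{\rm tw}_{j,\lambda}$ form a coherent family, on which $G_0^-G_0^+$ acts as a single cubic in $J_0$ with leading coefficient $-1$ [FKR, §§3–4]. This cubic vanishes at the three highest weights $j^{\rm tw}(\nabla^i\lambda)$, which are distinct modulo $\mathbb Z$. By (1), it is the cubic above. It also determines $L_0$, because $[G_0^+,G_0^-]=3J_0^2-tL_0+\text{const}$ on top spaces.

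If $j+\mathbb Z$ contains no root, both modules are simple and have isomorphic top spaces, so they are isomorphic.

If $j+\mathbb Z$ contains a root $j_*$, then the top vector of $M_{j,\lambda}$ of charge $j_*$ generates a highest-weight submodule. The quotient is a conjugate highest-weight module generated at charge $j_*+1$. Both are simple by (F1), and their extremal weights identify them with the factors in (F3). Only composition factors matter for Theorem 1, so we take $R^{\rm tw}_{j,\lambda}=M_{j,\lambda}$.

**Proof of (A).** Apply (2) with $a=\ell+\frac12$ to $M_{j-\kappa,\lambda}$. This gives
$$\operatorname{ch}[R^\ell_{j,\lambda}]=\mathbf e\big(\kappa(\theta-\ell(\ell+1)\tau)\big)\frac{Z_\lambda(\tau;\xi)}{\eta(\tau)^2}\sum_{n\in j+2\kappa\ell+\mathbb Z}\mathbf e\big(n(\zeta+\ell\tau)\big).$$
Poisson summation gives the stated formula.

Different $\ell$ give different supports, and different $j$ give different characters $n\mapsto\mathbf e(nj)$ of $\mathbb Z$. So it suffices to choose $\xi$ with the $Z_\lambda(\,\cdot\,;\xi)$ linearly independent.

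If $c_W=0$, there is only one $W_\lambda$, and we take $\xi=\mathbf 1$. Otherwise every $W_\lambda$ is infinite-dimensional, so we may pick a conformal weight $h_\lambda$ occurring in each $W_\lambda$, with the $h_\lambda$ distinct. For a rational vertex operator algebra, zero modes realise arbitrary endomorphisms of finitely many homogeneous subspaces of the simple modules simultaneously [DLM]. Choose $\xi_0$ to be the identity in weight $h_\lambda$ of each $W_\lambda$, and zero in all other weights up to $\max_\lambda h_\lambda$. The $Z_\lambda$ then have distinct leading exponents, so they are independent. ∎

**Proof of (B).** The factor $Z_\lambda/\eta^2$ transforms into $(-i\tau)^{-1}\sum_{\lambda'}S^W_{\lambda\lambda'}Z_{\lambda'}/\eta^2$.

In the remaining factor of (A), put $n=-\ell'$. The transformed delta function is $|\tau|\,\delta(\zeta+\ell'\tau-\ell)$. Substituting $\zeta=\ell-\ell'\tau$ in its coefficient, this factor becomes
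$$|\tau|\sum_{\ell'\in\mathbb Z}\mathbf e\big(\kappa(\theta-\ell'(\ell'+1)\tau)+\kappa\ell-(j-\kappa)\ell'\big)\,\delta(\zeta+\ell'\tau-\ell).$$
On the right side of (B), the integral over $j'$ selects the term $n=\ell$ of $\operatorname{ch}[R_p]$ and gives the same expression. ∎
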